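# Gravitomagnetism, Gauss's Law and the Universality of Lines of Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux laws available to an arbitrary observer family in a curved spacetime are investigated. On a closed surface the measured magnetic field either obeys the classical Gauss law or is completely unconstrained. If the observers have nonzero vorticity at a single event, the return maps of the lines of force of source-free fields approximate every orientation-preserving embedding of a cube in three dimensions. Attracting closed lines and strange attractors then occur in vacuum, so no redefinition of the flux can restore its conservation. Without vorticity, the corresponding maps are the one-parameter families of area-preserving maps.

## 1. Introduction

In 2000 Bini, Germani and Jantzen [1] extended the integral Maxwell equations of Thorne and Macdonald [2] from the observers orthogonal to a slicing to an arbitrary observer family. Their flux integrals mix the measured electric and magnetic fields. They concluded that in general neither field has a conserved flux of its own, so that the picture of lines of force used by Hanni and Ruffini [3] near black holes is lost. This shows that the usual flux law fails. It leaves open whether some weighted, nonlinear or nonlocal law takes its place, and how the lines of force actually behave.

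The term responsible for the failure is a fictitious charge proportional to the vorticity. It goes back to Schiff [4] and is standard in both the covariant [5,6] and the differential form [7] splittings of Maxwell's equations. Integral laws of classical appearance can be recovered with constitutive relations [8], but these again mix the two fields. The dependence of field line topology on the observer has also been pointed out [9].

Realization theorems for field lines, on the other hand, concern divergence-free fields in Euclidean space. Inertial observers can see knotted and linked lines of force in vacuum [10]. Berger, Florio and Peralta-Salas [11] proved that return maps of Beltrami fields, which give monochromatic vacuum Maxwell fields, approximate every *area-preserving* map of a *disk*.

In this article three results are proved for smooth test fields.

1. Gauss's law for the magnetic field alone holds on a closed surface exactly when the surface is orthogonal to the observers. On any other closed surface, the magnetic field of a source-free solution can be prescribed at will (Section 3).
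2. If currents are allowed, the magnetic field can be prescribed at will on any compact spacetime region containing no complete vortex line. This covers every compact region for the static observers of a rotating Kerr black hole (Section 4).
3. Near any event with nonzero vorticity, the return maps of the lines of force of one source-free field approximate *all* orientation-preserving embeddings of a *three-dimensional* cube, with no condition on their Jacobians. The vorticity-free case is also determined (Sections 5 and 6).

The third is the main result. Its notion of universality is that of Turaev [12] and of [11]. An appendix supplies the approximation argument.

## 2. Maxwell fields in 1+3 form

The conventions are those of [1,5]. Let $u$ be the unit 4-velocity of the observers, $\theta=u^\flat$, and $D=\ker\theta$ the distribution of local rest spaces. Vectors in $D$ are called spatial. For a spatial vector $X$, let $\star X$ be the 2-form which is annihilated by $u$ and satisfies $\star X(Y,Z)=X\cdot(Y\times_u Z)$ on $D$. Then
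$$
F=\theta\wedge E^\flat+\star B,\qquad {}^*F=-\theta\wedge B^\flat+\star E,\qquad d\theta=\theta\wedge g^\flat+\star H. \tag{1}
$$
The gravitomagnetic field $H$ is twice the vorticity, and its integral curves are the vortex lines. The lines of force are the integral curves in spacetime of $E$ and $B$.

Any 2-form $\Phi$ has a magnetic part $B[\Phi]$, defined by $\Phi|_D=\star B[\Phi]|_D$. In particular
$$
B[{}^*F]=E,\qquad B[d(f\theta)]=fH \tag{2}
$$
for any function $f$. The restriction of $dF=0$ to $D$ reads
$$
{\rm div}_u B=-H\cdot E. \tag{3}
$$

Except in Section 4, spacetime is taken to be oriented and globally hyperbolic, with a smooth spacelike Cauchy hypersurface $\iota:\Sigma\to M$. This is no restriction for local statements, since every event of any spacetime has such a neighborhood. The observers need only be defined near the surface or curve being considered.

The two pullbacks $\iota^*F$ and $\iota^*({}^*F)$ determine $F$ algebraically at the points of $\Sigma$. For any compactly supported 1-forms $\alpha,\beta$ on $\Sigma$, there is a unique smooth solution of
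$$
dF=0=d\,{}^*F,\qquad \iota^*F=d\alpha,\qquad \iota^*({}^*F)=d\beta, \tag{4}
$$
and it vanishes outside the causal future and past of the support of the data [13]. Let $\mathcal F$ be the space of these solutions. It is invariant under duality, so by (2) each statement about $B$ for fields in $\mathcal F$ has a counterpart for $E$.

## 3. Flux integrals over a closed surface

Let $S\subset\Sigma$ be a closed, connected, oriented surface. The integrals of $F$ and ${}^*F$ over $S$ vanish for $F\in\mathcal F$, that is,
$$
\int_S\theta\wedge E^\flat=-\int_S\star B,\qquad \int_S\star E=\int_S\theta\wedge B^\flat. \tag{5}
$$
These are the two source-free Gauss laws of [1].

They are also the only restrictions on the values of $F$ along $S$. To see this, let $\Phi$ be a spacetime 2-form given along $S$, with $\int_S\Phi=0=\int_S{}^*\Phi$. On a collar of $S$ in $\Sigma$ with transverse coordinate $w$, write $\iota^*\Phi=\sigma+dw\wedge\mu$ at $w=0$, where $\sigma$ and $\mu$ are forms on $S$. Since $\sigma$ has zero integral, $\sigma=d\alpha_0$. The 1-form $\alpha=\alpha_0+w\mu$, cut off away from $S$, satisfies $d\alpha=\iota^*\Phi$ along $S$. Construct $\beta$ from ${}^*\Phi$ in the same way. The solution of (4) then equals $\Phi$ along $S$.

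It remains to decide for which $B$ the conditions (5) can be solved for $E$. Since $S$ is spacelike, the spatial projection maps $TS$ isomorphically onto a plane field $\Pi\subset D$. Let $m$ be the unit spatial normal of $\Pi$.

If $E$ is a multiple of $m$, the first left hand side in (5) vanishes and the second can take any value. If $E$ lies in $\Pi$, the second vanishes, while the pullback of $E^\flat$ is an arbitrary 1-form on $S$. The first can then take any value, provided the pullback of $\theta$ to $S$ is not identically zero. In that case (5) is solvable for every $B$.

If instead the pullback of $\theta$ vanishes, the first condition says that $B$ has zero flux, and the second is solved by $E=0$. The pullback of $d\theta$ then vanishes as well, so $H\cdot m=0$. This gives

**• The Gauss alternative**

> (a) *If $u$ is everywhere orthogonal to $S$, the magnetic fields along $S$ of the solutions in $\mathcal F$ are exactly the smooth spatial fields with $\int_S\star B=0$. In this case $H$ is tangent to $S$, so $S$ is a torus unless $H$ has a zero on it.*
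>
> (b) *Otherwise, every smooth spatial vector field along $S$ is the magnetic field there of a solution in $\mathcal F$.*

In case (b) no relation of any kind, linear or not, holds among the values of $B$ on $S$. Adding a particular solution gives the same conclusion for any fixed source. By duality, measuring $E$ on such a surface gives no information about the enclosed charge.

The tori in (a) do occur. Let $w$ be the signed distance from a torus in an inertial slice of Minkowski spacetime. Let $V$ be a vector field tangent to the slices which is nonzero and tangent along the torus. The observers $u\propto\partial_t+wV$ are orthogonal to the torus, and $\star H=dw\wedge V^\flat\neq0$ on it.

## 4. Spacetime integrals of the magnetic field

A law for $B$ alone might still involve its derivatives, or integrals over a spacetime region. Consider therefore a compact set $K$ in an arbitrary oriented spacetime, and suppose that no vortex line remains in $K$ for all values of its parameter. Then $H\neq0$ on $K$. Moreover every forward vortex line starting in $K$ leaves $K$, since otherwise its limit set would contain a complete one.

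Near $K$ let $Q$ be the plane field in $D$ orthogonal to $H$. Identify sections $a$ of $Q^*$ with 1-forms annihilating $u$ and $H$, and set
$$
\mathcal Da=(H\lrcorner\,da)|_Q,\qquad\text{so that}\qquad \mathcal D(fa)=H(f)\,a+f\,\mathcal Da .
$$
Thus $\mathcal Da=q$ is a linear system of ordinary differential equations along the vortex lines.

This system is solvable near $K$ for every $q$, by the argument of Duistermaat and Hörmander [14] for scalar equations. Each point of $K$ is joined to a point outside $K$ by an embedded forward vortex segment. Surround the segment by a thin flow box whose far end misses $K$. For $q$ supported near the starting point, integrate along the box from zero initial values, and cut off the solution within the far end. A finite partition of unity handles general $q$.

Given a spatial vector field $X$, solve $\mathcal Da=(H\lrcorner\star X)|_Q$. This equation says that $(X-B[da])\times_uH=0$, so $X-B[da]=fH$ near $K$ for some smooth function $f$. By (2), the potential
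$$
A=a+f\theta \tag{6}
$$
satisfies $B[dA]=X$ near $K$. This algebraic correction by a multiple of $\theta$ is the device underlying Rumin's complex [15]. Defining the conserved current by the inhomogeneous Maxwell equation for $F=dA$, one obtains

**• Freedom of the magnetic field**

> *If the compact set $K$ contains no complete vortex line, every smooth spatial vector field agrees near $K$ with the magnetic field of a solution of Maxwell's equations having a smooth electric current and no magnetic charges.*

The tori of Section 3 show that the hypothesis cannot be weakened to $H\neq0$. It does hold for every $K$ when some function has a positive derivative along $H$. For rigidly rotating observers in Minkowski spacetime, the axial coordinate is such a function.

For the static observers outside the ergoregion of a Kerr black hole with mass $M$ and spin parameter $a\neq0$, the form $H^\flat$ is a nowhere zero multiple of $d\chi$, where
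$$
\chi=\frac{2Ma\cos\vartheta}{r^2+a^2\cos^2\vartheta}
$$
is the twist potential [16]. Here $\partial_r\chi\ne0$ off the equator and $\partial_\vartheta\chi\ne0$ on it, so the hypothesis again always holds. In both examples every closed surface falls under case (b) of Section 3, since a surface of type (a) consists of complete vortex lines.

## 5. Source-free fields near a closed curve

The fields of Section 4 need currents to sustain them. Lines of force in vacuum require a different construction.

Let $\Gamma\subset\Sigma$ be a simple closed curve orthogonal to $u$, with arclength $s$ and length $\ell$. Choose a periodic oriented orthonormal frame $(u,e_1,e_2,\Gamma')$ along it. Define coordinates $(\xi,s)$, with $\xi=(t,x,y)$, by the map $\exp_{\Gamma(s)}(tu+xe_1+ye_2)$. On $\Gamma$ the metric has Minkowski components and $\theta=-dt$.

Write $O_m$ for a smooth tensor whose components are $O(|\xi|^m)$. Differentiation in $s$ does not lower this order. Leading Taylor terms in $\xi$ can therefore be computed with the flat metric, treating $s$ as a parameter.

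**Correction of approximate solutions.** Suppose that a 1-form $A$ near $\Gamma$ satisfies $j:=d\,{}^*dA=O_m$, with $m\geq0$. Then there is an $F\in\mathcal F$, with data supported in any prescribed neighborhood of $\Gamma$, such that
$$
F=dA+O_{m+1}. \tag{7}
$$

To prove this, use coordinates $(t',x',y',s')$ in which $\Sigma$ is $t'=0$ and $\Gamma$ is $t'=x'=y'=0$. Write $\iota^*j=\rho\,dx'\wedge dy'\wedge ds'$ and put
$$
\sigma=\Big(\int_0^{x'}\rho\,dx'\Big)\,dy'\wedge ds'=O_{m+1}.
$$
The 2-forms $\iota^*dA$ and $\iota^*({}^*dA)-\sigma$ are closed on a solid torus around $\Gamma$, and hence exact there. Cut off their potentials away from $\Gamma$, and let $F$ solve (4) with these data.

Near $\Gamma$ the difference $G=F-dA$ satisfies $dG=0$ and $d\,{}^*G=-j$, with data of order $O_{m+1}$. Since $\Sigma$ is spacelike, these equations imply
$$
\partial_{t'}G=M_1\partial_{x'}G+M_2\partial_{y'}G+M_3\partial_{s'}G+M_4G+M_5\,j
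$$
with smooth matrices $M_i$. Suppose the lowest nonzero Taylor term $G_n$ of $G$ in $(t',x',y')$ had degree $n\le m$. It would vanish at $t'=0$ and satisfy
$$
\partial_{t'}G_n=M_1|_\Gamma\,\partial_{x'}G_n+M_2|_\Gamma\,\partial_{y'}G_n .
$$
Induction on the power of $t'$ gives $G_n=0$, a contradiction. This proves (7).

**The background field.** Applying (7) with $A=x\,dy$ and $m=0$ gives a field $F_0\in\mathcal F$ whose magnetic part $B_0$ equals $\partial_s$ on $\Gamma$. The $\xi$ components of $B_0$ have the form $L(s)\xi+O_2$ for some matrix $L(s)$.

Differentiating $\theta(B_0)=0$ on $\Gamma$ gives $\partial_iB_0^t=\partial_i\theta_s=d\theta(\partial_i,\partial_s)$ for $i=t,x,y$. By (1), there is then a function $\kappa$ such that
$$
(L\xi)^t=\kappa(s)\,t+H^x(s)\,y-H^y(s)\,x. \tag{8}
$$
Vorticity thus makes neighboring lines of force drift in time.

**Modes.** Call a 1-form $A$ a *mode of degree $k$* if
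$$
A=\phi\,\theta+A_1,\qquad A_1=O_{k+1},\qquad d\,{}^*dA=O_k, \tag{9}
$$
where $\phi(x,y)$ is a homogeneous polynomial of degree $k$, possibly zero. Let $a(s,\xi)$ be the Taylor term of degree $k+1$ of $A_1(\partial_s)$. By (2), $B[dA]=\phi H+B[dA_1]$ is of order $O_k$. The degree $k$ part of its $\xi$ components is the vector field
$$
Y=(H^x(s)\,\phi+a_y)\,\partial_x+(H^y(s)\,\phi-a_x)\,\partial_y . \tag{10}
$$
There is no $\partial_t$ term, because $\theta(B)=0$ and $\theta=-dt+O_1$. Two kinds of modes are needed.

*Wave modes.* Let $a(t,x,y)$ be a homogeneous polynomial of degree $k+1$ with $a_{tt}=a_{xx}+a_{yy}$, and take $A=a\,ds$. The degree $k-1$ term of $d\,{}^*dA$ is proportional to $a_{tt}-a_{xx}-a_{yy}$ and so vanishes. Hence (9) holds with $\phi=0$, and
$$
Y=a_y\,\partial_x-a_x\,\partial_y . \tag{11}
$$

*Electrostatic modes.* Let $\phi(x,y)$ be harmonic and homogeneous of degree $k\geq1$. The degree $k-2$ term of $d\,{}^*d(\phi\theta)$ is proportional to $\phi_{xx}+\phi_{yy}$ and so vanishes. By (7) with $m=k-1$, there is an exact solution $d(\phi\theta)+G$ with $G=O_k$ and $dG=0$.

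The pullback of the 2-form $G$ to $\Gamma$ is zero, so the radial homotopy formula in $\xi$ gives $G=dA_1$ with $A_1=O_{k+1}$. Hence $\phi\theta+A_1$ is a mode, and by (10)
$$
{\rm div}\,Y=H^x(s)\,\phi_x+H^y(s)\,\phi_y . \tag{12}
$$
This is the fictitious magnetic charge of (3).

**Localization along the curve.** A mode may be multiplied by any smooth periodic function $c(s)$. Indeed,
$$
d\,{}^*d(cA)=c\,d\,{}^*dA+dc\wedge{}^*dA+d\,{}^*(dc\wedge A).
$$
The last two terms are $O_{k-1}$. Up to signs, their parts of degree $k-1$ are
$$
c'\,ds\wedge{}^*(d\phi\wedge dt)\qquad\text{and}\qquad c'\,d\phi\wedge dx\wedge dy,
$$
where the dual is the flat one. Both vanish because $\phi$ depends only on $x$ and $y$. Therefore $d\,{}^*d(cA)=O_k$.

Since also $A|_D=O_{k+1}$, equation (7) provides a field $F\in\mathcal F$ with
$$
B[F]=c\,B[dA]+O_{k+1}. \tag{13}
$$
No derivative of $c$ appears at leading order, so $c$ may vary as rapidly as desired.

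**Rescaling.** Take finitely many modes, with degrees $k_j$, leading fields $Y_j$ and profiles $c_j$. Let $F_j$ be the corresponding solutions (13), and form the exact source-free field
$$
F^\lambda=F_0+\sum_j\lambda^{1-k_j}F_j. \tag{14}
$$
Put $\xi=\lambda\zeta$. For bounded $\zeta$, the $s$ component of $B[F^\lambda]$ is $1+O(\lambda)$, and its $\zeta$ components are $L\zeta+\sum c_jY_j+O(\lambda)$. These estimates hold with all derivatives in $(s,\zeta)$. The result is

**• The limiting equation for lines of force**

> *As $\lambda\to0$, the equation of the magnetic lines of force of $F^\lambda$ converges, with all derivatives on compact sets, to*
> $$
> \frac{d\zeta}{ds}=L(s)\zeta+\sum_jc_j(s)\,Y_j(s,\zeta). \tag{15}
> $$

## 6. Lines of force

Let $P$ be the first return map of the magnetic lines of force to the three-dimensional section $s=0$. Its rescaled form is $P_\lambda(\zeta)=\lambda^{-1}P(\lambda\zeta)$, considered on the cube $C=[-1,1]^3$.

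Suppose first that the observers are hypersurface orthogonal near $\Gamma$, so that $\theta=-N\,dT$. Then $B$ is tangent to the level sets of $T$, and spans the kernel of the closed form $F$ restricted to them. Every return map therefore preserves both $T$ and the area form induced by $F$ on the level surfaces of $T$ in the section. In suitable coordinates on the section it has the form
$$
f(t,x,y)=(t,f_t(x,y)),\qquad \det Df_t=1. \tag{16}
$$

The appendix shows that in this case the solution map of (15), from $s=0$ to $s=\ell$, can be made to approximate any embedding (16). It also shows that when $H$ has a component transverse to $\Gamma$, the drift (8) and the divergence (12) allow any orientation-preserving embedding to be approximated. Fixing the modes and profiles first, and then taking $\lambda$ small in (14), gives

**• Universality of the lines of force**

> *Let $\Gamma\subset\Sigma$ be a simple closed curve orthogonal to $u$, and let $f:C\to\mathbb R^3$ be a smooth embedding. Assume that either*
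>
> (I) *$H\times_u\Gamma'\neq0$ at some point of $\Gamma$, and $f$ preserves orientation; or*
>
> (II) *$\theta=-N\,dT$ near $\Gamma$, and $f$ has the form (16).*
>
> *Then for every $r$, every $\varepsilon>0$ and all sufficiently small $\lambda$, there is a source-free field $F^\lambda\in\mathcal F$ whose return map satisfies*
> $$
> \|P_\lambda-f\|_{C^r(C)}<\varepsilon .
> $$
> *Its Cauchy data are supported in any prescribed neighborhood of $\Gamma$, and the segments of lines of force involved stay within $O(\lambda)$ of $\Gamma$. The same holds for the electric lines of force.*

Curves of type (I) exist near every event $p$ with $H(p)\ne0$. Take for $\Sigma$ the level set through $p$ of a Cauchy temporal function [17]. After a small compactly supported change of this function, $H$ is transverse to $\Sigma$ near $p$. The kernel of the 3-form $\theta\wedge d\theta=\theta\wedge\star H$ is spanned by $H$, so $\iota^*\theta$ is a contact form there. Every knot in a contact 3-manifold can be $C^0$-approximated by an isotopic Legendrian knot [18]. Such a knot is orthogonal to $u$ and nowhere tangent to $H$.

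All the approximations can now be carried by a single field. Choose disjoint closed balls $U_n\subset\Sigma\setminus\{p\}$ converging to $p$. List, each infinitely often, all triples consisting of a knot type, an embedding from a countable $C^\infty$-dense set, and a choice of $E$ or $B$. Inside $U_n$ place a Legendrian curve $\Gamma_n$ of the $n$th knot type.

The curve $\Gamma_n$ has a spacetime neighborhood which is causally disjoint from the other balls and from $p$. Realize the $n$th triple by a field with data in $U_n$, taking $r=n$, $\varepsilon=1/n$, and $\lambda$ so small that the relevant lines stay in that neighborhood. Multiplying a field by a positive constant does not change its lines of force. The potentials of the data can therefore be summed in $C^\infty$ with rapidly decreasing weights, which yields

**• A universal source-free field**

> *If $H(p)\neq0$, there is a smooth source-free field, with arbitrarily small Cauchy data supported arbitrarily close to $p$, with the following property. For each knot type, the rescaled return maps of its magnetic lines around curves of that type in $\Sigma$ are $C^\infty$-dense among the orientation-preserving embeddings $C\to\mathbb R^3$. So are those of its electric lines.*

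The choice $f(\zeta)=\zeta/2$ settles the question of flux. For small $\varepsilon$ the map $P_\lambda$ is a contraction of $C$ into its interior, so there is an asymptotically stable closed line of force in vacuum.

Any conserved way of counting lines of force assigns a finite measure $\mu$ to the section, with $\mu(P_\lambda(C))=\mu(C)$. It must then give zero weight to $C\setminus P_\lambda(C)$, which has nonempty interior and is crossed transversally by the field. Hence **no conserved flux which is positive on every flux tube exists for this field**, however the flux is allowed to depend on the field, the observers and the metric.

The attracting line persists under $C^1$-small perturbations of all three. So does the hyperbolic strange attractor obtained by taking for $f$ the product of a Plykin map [19] with a contraction. Maps of the form (16) have no attracting periodic points, so together with the Frobenius theorem this gives an exact criterion: *the vorticity vanishes near $p$ if and only if some neighborhood of $p$ contains no attracting closed line of force of any source-free field.*

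The fields constructed here are in general time dependent, and the tubes carrying the prescribed dynamics are thin. The mechanism (12) is nevertheless visible in a stationary example, dual to a Penning trap viewed in a rotating frame [20]. In inertial coordinates on Minkowski spacetime, take the uniform electric field $(0,0,E_0)$ and the magnetic field $b\,(x,y,-2z)$. Observers rotating rigidly about the $z$ axis, with angular velocity $\Omega$ and Lorentz factor $\gamma$, measure
$$
B=\gamma\,\big[(b-\Omega E_0)(x\,\partial_x+y\,\partial_y)-2bz\,\partial_z\big].
$$
For $0<b<\Omega E_0$, every magnetic line of force inside the light cylinder runs into the spatial origin, although the field there is smooth and free of sources.

## Appendix. Solution maps of the limiting equation

Equation (15) is treated as a control system, with the sum $\sum c_jY_j$ as the control. Approximation by flows of polynomial fields follows Andersén and Lempert [21]. The closed semigroup of maps reachable in short times is a standard tool of geometric control [22]. What has to be shown is that the modes permitted by Maxwell's equations are sufficient.

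The components of $\zeta$ are again written $(t,x,y)$. Fix $s_0\in(0,\ell)$. In case (I), choose $s_0$ and rotate $e_1,e_2$ by a constant angle so that $H^x(s_0)\neq0$ and $H^y(s_0)=0$.

The wave modes with $a=xy,\ t^2+x^2,\ t^2+y^2,\ tx,\ ty$ give, up to constant factors,
$$
x\partial_x-y\partial_y,\qquad x\partial_y,\qquad y\partial_x,\qquad t\partial_y,\qquad t\partial_x . \tag{A.1}
$$
In case (I) the electrostatic mode with $\phi=x$ has nonzero divergence near $s_0$. Together with (A.1) it forms a basis there of the linear fields with no $\partial_t$ component. After absorbing a fixed linear control into $L$, one may therefore assume in case (I) that the $x$ and $y$ components of $L\zeta$ vanish near $s_0$. Equation (8) is unchanged.

### A.1. Attainable maps

Call a smooth map $g$ on an open set $U\subset\mathbb R^3$ *attainable* if, for every compact $K\subset U$, every $r$ and every $\varepsilon>0$, there is a $\delta>0$ with the following property. For each pair $s_1<s_2$ in $(s_0-\delta,s_0+\delta)$, some control supported in $(s_1,s_2)$ gives a solution map from $s_1$ to $s_2$ which is defined on $K$ and within $\varepsilon$ of $g$ in $C^r(K)$.

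Compositions of attainable maps are attainable, as one sees by dividing the interval in two. So are their $C^\infty$ limits on compact sets.

Let $\mathfrak a$ be the set of polynomial vector fields $X$ whose local flows $e^{\tau X}$ are attainable for all real $\tau$. The product formula
$$
(e^{\tau X/n}\circ e^{\tau X'/n})^n\longrightarrow e^{\tau(X+X')}
$$
holds with all derivatives on compact subsets of the domain of the limit, so $\mathfrak a$ is a vector space. It is invariant under conjugation by any group of attainable linear maps.

For every mode, $Y(s_0,\cdot)$ belongs to $\mathfrak a$. To see this, let $\eta\geq0$ be smooth and supported in $(0,1)$, with unit integral. Put $h=s_2-s_1$ and
$$
c(s)=\frac{\tau}{h}\,\eta\Big(\frac{s-s_1}{h}\Big). \tag{A.2}
$$
In the variable $\sigma=(s-s_1)/h$, the control $cY$ gives
$$
\frac{d\zeta}{d\sigma}=hL\zeta+\tau\,\eta(\sigma)\,Y(s_1+h\sigma,\zeta).
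$$
As $\delta\to0$ the solution map of this equation tends to $e^{\tau Y(s_0,\cdot)}$, uniformly in the choice of interval.

### A.2. Polynomial vector fields

**Case (I).** No mode has a $\partial_t$ component, but the drift (8) supplies one. Use the control $c'(s)\,x\partial_y$, with $c$ as in (A.2). Then $x$ is constant and $y(s)=y(s_1)+c(s)x$, so $y$ returns to its initial value at $s_2$. Integrating (8) gives
$$
t(s_2)=t(s_1)+\tau H^x(s_0)\,x+O(\delta)\,|\zeta(s_1)|,
$$
where the error is linear in $\zeta(s_1)$. Hence $x\partial_t\in\mathfrak a$.

The group commutators of the flows of $x\partial_t$ and $y\partial_x$ give the flow of $y\partial_t$. With (A.1), all six families of elementary shears are attainable, and therefore so is $SL(3,\mathbb R)$.

The divergence-free homogeneous fields of degree $k$ form an irreducible representation of $SL(3,\mathbb R)$ [23]. For $k\geq1$, the divergence maps the homogeneous fields of degree $k$ equivariantly onto the homogeneous polynomials of degree $k-1$, which are also irreducible. An invariant subspace is therefore the whole space as soon as it contains a nonzero divergence-free field and, when $k\geq1$, a field with nonzero divergence.

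The wave mode with $a=(t+y)^{k+1}$ supplies the first of these. By (12), the electrostatic mode with $\phi={\rm Re}\,(x+iy)^k$ supplies the second. Thus $\mathfrak a$ contains the space $\mathfrak p_{\rm I}$ of all polynomial vector fields.

**Case (II).** The flows of (A.1) generate all linear maps of the form (16). These maps carry $t+y$ to every linear form which is not a multiple of $t$. The $(k+1)$th powers of such forms span the homogeneous polynomials of degree $k+1$. Conjugating the wave modes with $a=(t+y)^{k+1}$ therefore shows that $\mathfrak a$ contains the space $\mathfrak p_{\rm II}$ of all fields $a_y\partial_x-a_x\partial_y$ with $a(t,x,y)$ polynomial.

### A.3. Approximation of embeddings

Let $\mathfrak p$ denote $\mathfrak p_{\rm I}$ or $\mathfrak p_{\rm II}$ as appropriate. Call an embedding of $C$ *admissible* if it satisfies the corresponding hypothesis of Section 6.

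Every admissible $f$ is joined to the identity by a path of admissible embeddings. In case (I), the maps
$$
\zeta\mapsto\sigma f(0)+\frac{f(\sigma\zeta)-f(0)}{\sigma},\qquad 0\le\sigma\le1,
$$
join $Df(0)$ to $f$, and $GL^+(3,\mathbb R)$ is connected. In case (II), apply the same formula to each $f_t$, contract the resulting matrices through $Df_{\sigma t}(0)$, and use the connectedness of $SL(2,\mathbb R)$.

Extend the velocity field of this path to a compactly supported field on $\mathbb R^3$. In case (II) the velocity field is tangent to the planes of constant $t$, and divergence free on the simply connected image in each plane. It thus has a stream function depending smoothly on the parameters, and this function is extended instead.

Now freeze the field on short parameter intervals. Approximate each frozen field, or its stream function, by a polynomial in $C^{r+2}$ on a large ball. By the continuous dependence of flows on their vector fields, $f$ is a $C^r(C)$ limit of finite compositions of flows of fields in $\mathfrak p$.

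Finally, let $\Psi_1$ and $\Psi_2$ be the solution maps of $d\zeta/ds=L\zeta$ from $0$ to $s_0$ and from $s_0$ to $\ell$, and put $\Psi=\Psi_2\Psi_1$. These maps are linear with positive determinant. In case (II) this linear flow preserves $t/N(s)$, the linearization of $T$ along $\Gamma$. Its $(x,y)$ block has determinant one, because (3) with $H=0$ makes that block of $L$ traceless. In both cases, therefore, $\Psi^{-1}f$ is admissible and conjugation by $\Psi_1$ preserves $\mathfrak p$.

Choose a finite composition $g$ of flows of fields in $\mathfrak p$ which is $C^r$-close to $\Psi^{-1}f$ on $C$. Then $\Psi_1g\Psi_1^{-1}$ is attainable. Approximate it on $\Psi_1(C)$ by a control supported in a short interval $(s_0,s_0+h)$. The solution map of (15) from $0$ to $\ell$ is then arbitrarily $C^r$-close on $C$ to
$$
\Psi_2\,(\Psi_1g\Psi_1^{-1})\,\Psi_1=\Psi g,
$$
and hence to $f$. Only finitely many modes and smooth profiles have been used, as (14) requires.
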